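\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\QED}{\hfill$\Box$\medskip}

\title{\bf Tails of Passage Times of fBm with Drift\\ and Gaussian Random Fields above High Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} Consider a fractional Brownian motion with Hurst index $H$ and a negative linear drift. The probability that ruin first occurs after time $T$, the tail of the busy period, and the distance of the workload from stationarity are known to decay like $\exp(-CT^{2-2H})$ on the logarithmic scale. We show that for every $H\neq1/2$ they contain a second stretched exponential factor $\exp(-(C'+o(1))T^{(1-H)/(1+H)})$, and we give $C'$ explicitly in terms of one constant of Pickands type. We obtain the same two-term expansion for the upper large deviations of the ruin time when the initial reserve grows. The proofs rest on a general result: for Gaussian random fields in any dimension and of any finite smoothness index, we find the sharp second-order asymptotics of the probability of staying above an arbitrary high barrier, and the height of the conditioned field over the barrier.

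\medskip
{\bf Key Words:} passage times; busy period; convergence to stationarity; fractional Brownian motion; high minima; entropic repulsion; Gaussian correlation inequality.

\medskip
{\bf AMS Classification:} Primary 60G15; secondary 60G70, 60F10, 60K25

\section{Introduction and Main Result}

Throughout, $X_H$ is a standard fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$ and covariance $R(t,s)=\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$. Fix $c>0$ and put $Y_H(t)=X_H(t)-ct$. The $\gamma$-reflected processes
$$W_\gamma(t)=Y_H(t)-\gamma\inf_{s\in[0,t]}Y_H(s),\qquad \gamma\in[0,1],$$
lead from the claim surplus process $W_0=Y_H$ to the workload $W_1$ of an initially empty queue. We study these two ends of the family. For $u>0$ let
$$\tau_1(u)=\inf\{t\ge0:Y_H(t)>u\},\quad \tau_2(u)=\sup\{t\ge0:Y_H(t)>u\},\quad \sigma(u)=\inf\{t\ge0:u+Y_H(t)\le0\}.$$
These are the first and last ruin times for the initial reserve $u$, and the busy period started by the workload $u$.

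The centre of the law of the ruin times is well understood. Given $\tau_1(u)<\infty$, both are asymptotically Gaussian around $\tilde t_0u$ as $u\to\infty$, where $\tilde t_0=H/(c(1-H))$; see H\"usler and Piterbarg (2008) and H\"usler and Zhang (2008). Hashorva and Ji (2014) proved that for all $\gamma\in(0,1)$ the two passage times of $W_\gamma$ converge jointly to one and the same Gaussian variable, and D\k{e}bicki et al.\ (2017) treated more general inputs. These results reduce to tail probabilities of suprema, for which the theory of Pickands and Piterbarg is available.

The tail of $\tau_1(u)$ is a different problem, because the event $\{T<\tau_1(u)<\infty\}$ forces the path to stay on one side of a barrier for a long time. This tail also governs the convergence of the queue to stationarity. Indeed, the stationary workload has the law of $M=\sup_{t\ge0}Y_H(t)$, and $\pk{M>u}-\pk{W_1(T)>u}=\pk{T<\tau_1(u)<\infty}$. Hence
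$$\mathbb D_1(T)=\sup_{u>0}\pk{T<\tau_1(u)<\infty},\qquad \mathbb D_2(T)=\int_0^\infty\pk{T<\tau_1(u)<\infty}du$$
are the Kolmogorov and Wasserstein distances between $W_1(T)$ and $M$. The speed of convergence to stationarity in Gaussian queues is one of the three open problems discussed by D\k{e}bicki and Mandjes (2011).

Norros (1999) reduced the logarithmic decay rate of the busy period to a variational problem, which was solved by Mandjes et al.\ (2006). Mandjes et al.\ (2009) showed that $\mathbb D_1$ and $\mathbb D_2$ have the same rate, and gave the variational problem for $u$ proportional to $T$. To our knowledge, no term beyond the leading one is known when $H\ne1/2$. We determine the next term. It involves the constant
\begin{equation}\label{AH}
\A_H=-\lim_{T\to\infty}\frac1T\ln\EE\exp\Bigl(-\int_0^T\bigl(X_H(t)-\min_{[0,T]}X_H\bigr)dt\Bigr)\in(0,\infty),
\end{equation}
whose existence is part of Theorem \ref{field} below.

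For $b\in[0,1/H-1)$ let $g_b(s)=s+b\one_{\{s=1\}}$, $s\in[0,1]$. Let $f_b$ be the function of least Cameron--Martin norm $\|\cdot\|$ among those lying above $g_b$. By Lemma \ref{path} we have $f_b=\int R(\cdot,s)\mu_b(ds)$ for a measure $\mu_b$ on $(0,1]$. With $\rho_b$ the density of its absolutely continuous part, set
$$\vartheta(b)=\frac12\|f_b\|^2,\qquad \kappa(b)=\A_H\int_0^1\rho_b(s)^{\frac1{1+H}}ds.$$

\begin{theo}\label{main}
Let $H\in(0,1)$ and write $\la=cT^{1-H}$.

(i) Fix $u>0$. As $T\to\infty$, each of $\pk{T<\tau_1(u)<\infty}$, $\pk{\sigma(u)>T}$, $\mathbb D_1(T)$ and $\mathbb D_2(T)$ equals
$$\exp\Bigl(-\vartheta(0)\la^2-(\kappa(0)+o(1))\la^{\frac1{1+H}}\Bigr).$$

(ii) Fix $x>\tilde t_0$, and let $T=xu$ and $b=1/(cx)$. As $u\to\infty$,
$$\pk{xu<\tau_1(u)<\infty}=\exp\Bigl(-\vartheta(b)\la^2-(\kappa(b)+o(1))\la^{\frac1{1+H}}\Bigr).$$

(iii) Suppose that $H>1/2$, or that $H<1/2$ and $b=0$. Put $\beta=H-1/2$ and, for $a\in(0,1)$,
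$$J=\frac{\Gamma(1-2\beta)\Gamma(1+\beta)}{\Gamma(1-\beta)},\qquad w={}_2F_1(-\beta,1;1+\beta;1-a),\qquad V=\frac{2w-1-aw^2}{2Hw^2}.$$
The equation
\begin{equation}\label{root}
a^{-2\beta}(1-a)^\beta\bigl(1+w(V+a-2)\bigr)=bJ
\end{equation}
has exactly one root $a\in(0,1)$. At this root
\begin{align*}
\vartheta(b)&=\frac{a^{-2\beta}}{4HJ}\Bigl(V+\frac a{2-2H}\Bigr),\\
\kappa(b)&=\A_H\int_0^a\Bigl[\frac{|\cos\pi H|}{2\pi H}\,s^{-1-\beta}(a-s)^{-\beta}\Bigl(2-\frac1{w(1-s)}\Bigr)\Bigr]^{\frac1{1+H}}ds\in(0,\infty).
\end{align*}
\end{theo}

{\bf Remarks}: a) For $H=1/2$ we have $\kappa(b)=0$. For every other $H$, none of the four quantities in (i) is asymptotic to $CT^\alpha e^{-\vartheta\la^2}$, the form familiar from Brownian motion and from suprema. The reason is that the most probable path presses against the barrier along a whole interval, where the fluctuations are confined to one side.

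b) The agreement of the first and last passage times ends outside the Gaussian window when $H>1/2$. In the setting of (ii), the Borell--TIS inequality gives $\ln\pk{\tau_2(u)>xu}\sim-(1+b)^2\la^2/2$. But $\vartheta(b)>(1+b)^2/2$ for every $x>\tilde t_0$, since the cheapest path to $1+b$, namely $(1+b)R(\cdot,1)$, has slope $(1+b)H<1$ at the origin.

c) We do not identify the factors hidden in the $o(1)$ terms, and we do not treat $0<\gamma<1$.

\medskip
In Section 2 we state the general result on Gaussian random fields, together with the two estimates behind it, and deduce parts (i) and (ii) of Theorem \ref{main}. The general result and the two estimates are proved in Section 3. The Appendix constructs $\mu_b$ and proves part (iii).

\section{Further Results and Proof of Theorem \ref{main}}

Let now $d\ge1$ and $H>0$ be arbitrary, and put
$$D=[0,1]^d,\qquad p=\frac d{d+H}.$$
All random fields below are centered and Gaussian, with continuous paths. For a field $X$ on $D$ we write $R_X$ for its covariance and $\HH$ for its Cameron--Martin space. For $k\in\HH$, $\zeta_k$ is the variable in the linear span of $X$ with $\EE\zeta_kX(t)=k(t)$. The relation $R_X\le R_Y$ means that $R_Y-R_X$ is positive semidefinite. Equivalently, $Y$ is distributed as $X$ plus an independent field. The letter $C$ denotes positive constants that may change from line to line.

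Call a field $Z$ {\it negligible} if $\ve^{d/H}\ln\pk{\|Z\|_\infty\le\ve}\to0$ as $\ve\downarrow0$. Write $X\preceq Y$ if for every $\eta>0$ there is a negligible $Z$ with $R_X\le(1+\eta)^2R_Y+R_Z$. This relation is transitive. For $H<1$ let $c_{H,d}|\xi|^{-d-2H}$ be the spectral density of the standard fBm on $\R^d$, and for $H\ge1$ let $c_{H,d}=1$. We use two assumptions.

\medskip
{\bf A1.} $X\preceq S$ and $S\preceq X$ for a stationary field $S$ whose spectral density is asymptotic to $c_{H,d}|\xi|^{-d-2H}$ as $|\xi|\to\infty$.

{\bf A2.} Every continuous function vanishing on $D_0=\{t\in D:R_X(t,t)=0\}$ is a uniform limit of elements of $\HH$.

\medskip
To check them we recall a small ball estimate. If $\HH$ embeds continuously in the Sobolev space $W^{s+d/2,2}(D)$ with $s>0$, then
\begin{equation}\label{SB}
-\ln\pk{\|X\|_\infty\le\ve}\le C\ve^{-d/s},\qquad 0<\ve\le1.
\end{equation}
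This follows from Li and Linde (1999) and the entropy bound of Birman and Solomjak (1967). It applies to fBm with $s=H$, and it shows that fields with a $C^\infty$ covariance are negligible.

Both assumptions hold if $X$ is stationary, or has stationary increments and $X(0)=0$, and its spectral density is asymptotic to $c_{H,d}|\xi|^{-d-2H}$. This covers fBm and, up to a constant factor, the Mat\'ern fields. Indeed, $R_{X+Z}\le(1+\eta)R_X+(1+1/\eta)R_Z$ for jointly Gaussian $X$ and $Z$, so in A1 we may subtract the values at the origin. The two spectral densities agree up to a factor $1+\eta$ outside a ball, and the frequencies in the ball contribute a $C^\infty$ covariance. This gives A1, and shows that A1 does not depend on the choice of $S$. If $\int Xd\nu=0$ for a signed measure $\nu$, then the entire function $\hat\nu$ is zero, respectively constant. So $\nu$ is carried by $D_0$, and A2 follows from the Hahn--Banach theorem.

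A {\it barrier} is an upper semicontinuous $g:D\to[-\infty,\infty)$ with $g<0$ on $D_0$. Let $f$ be the element of least norm in $\{k\in\HH:k\ge g\}$. Under A2 some element of $\HH$ lies strictly above $g$. The Lagrange multiplier theorem therefore gives a finite measure $\mu$ on the compact contact set $\mathcal C=\{f=g\}$ such that
\begin{equation}\label{KKT}
\zeta_f=\int Xd\mu,\qquad\text{that is,}\qquad \langle f,k\rangle=\int k\,d\mu,\quad k\in\HH.
\end{equation}
Let $\rho$ be the density of the absolutely continuous part of $\mu$.

\begin{theo}\label{field}
Let $X$ satisfy A1.

(i) The limit
$$\A_{H,d}=-\lim_{\la\to\infty}\la^{-p}\ln\EE\exp\Bigl(-\la\int_D\bigl(X(t)-\min_DX\bigr)dt\Bigr)$$
exists in $(0,\infty)$ and depends only on $H$ and $d$.

(ii) If A2 also holds, then for every barrier $g$, as $\la\to\infty$,
\begin{equation}\label{two}
\ln\pk{X\ge\la g\text{ on }D}=-\frac{\la^2}2\|f\|^2-\A_{H,d}\,\la^p\int_D\rho(t)^pdt+o(\la^p).
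\end{equation}

(iii) In the setting of (ii), conditionally on $\{X\ge\la g\text{ on }D\}$, for every continuous $\phi$
$$\la^{1-p}\int\phi\,(X-\la g)\,d\mu\to p\,\A_{H,d}\int_D\phi(t)\rho(t)^pdt\qquad\text{in probability}.$$
\end{theo}

{\bf Remarks}: a) No regularity of $\mu$ or of $\mathcal C$ is assumed. Part (iii) says that, in local averages, the conditioned field lies at height $p\A_{H,d}(\la\rho(t))^{p-1}$ over the barrier.

b) By self-similarity $\A_{H,1}$ is the constant \eqref{AH}. For $H=1/2$ the expectation in \eqref{AH} equals
$$T\int_0^\infty\EE\Bigl[e^{-\int_0^T(x+X_H(t))dt};\ x+X_H\ge0\text{ on }[0,T]\Bigr]dx.$$
By the Feynman--Kac formula, $\A_{1/2}$ is the first Dirichlet eigenvalue of $-\frac12\partial_x^2+x$ on $(0,\infty)$. Thus $\A_{1/2}=2^{-1/3}|a_1|$, with $a_1$ the first zero of the Airy function. This correction is classical for Brownian motion above smooth concave curves; see Groeneboom (1989) and Ferrari and Spohn (2005).

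c) Taking $g=1$ on a compact set and $g=-\infty$ elsewhere gives the problem of high minima. Its leading term is due to Adler et al.\ (2014), and Chakrabarty and Samorodnitsky (2018) found exact asymptotics for very smooth processes. For non-smooth processes Wu et al.\ (2019) related the correction to small ball probabilities and estimated it, without a sharp constant. Hashorva and Novikov (2026) study the overshoot and the location of the minimum. The tail of the infimum is also the subject of the very recent preprint D\k{e}bicki et al.\ (2026). We have not seen its text, so an overlap with the high minima case of \eqref{two} is possible.

\medskip
The barrier $g_b$ is not negative at the origin, and $\mu_b$ can be infinite. For Theorem \ref{main} we therefore use the two estimates from which Theorem \ref{field} is derived. For an integrable Borel function $\rho\ge0$ with bounded support put
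$$F_\rho(x)=\exp\Bigl(-\int\rho(t)x(t)dt\Bigr)\one\{x\ge0\text{ on }\{\rho>0\}\},\qquad \Lambda_X(\rho)=-\ln\sup_h\EE F_\rho(X+h),$$
where $h$ runs over all bounded Borel functions. A {\it symmetric event} is an event $\{|\zeta_i|\le1\text{ for all }i\ge1\}$, where the $\zeta_i$ are centered and jointly Gaussian with $X$. By Royen (2014), symmetric events are positively correlated.

\begin{prop}\label{key}
Let $X$ satisfy A1. Put $\A=\A_{H,d}$ and $\K=(1-p)\A(p\A)^{d/H}$.

(i) For every integrable Borel $\rho\ge0$ on $D$ we have $\liminf_{\la\to\infty}\la^{-p}\Lambda_X(\la\rho)\ge\A\int_D\rho^pdt$.

(ii) For every continuous $m>0$ on $D$, as $\ve\downarrow0$ and uniformly over all symmetric events $E$,
$$\pk{X\ge-\ve m\text{ on }D,\ E}\ge\pk{E}\exp\Bigl(-(\K+o(1))\,\ve^{-d/H}\int_Dm^{-d/H}dt\Bigr).$$
\end{prop}

The two bounds match. For a finite measure $\nu$ on $D$ whose absolutely continuous part has density $\rho_\nu$,
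\begin{equation}\label{legendre}
\inf_{m>0\text{ smooth}}\Bigl\{\int m\,d\nu+\K\int_Dm^{-d/H}dt\Bigr\}=\A\int_D\rho_\nu^pdt.
\end{equation}
Indeed, $\rho m+\K m^{-d/H}$ has minimum $\A\rho^p$, attained at $m=p\A\rho^{p-1}$. Truncate $p\A\rho_\nu^{p-1}$ to $[\delta,1/\delta]$, and redefine it as $\delta$ on a null set carrying the singular part of $\nu$. This raises the value by at most $\delta\nu(D)+\K\delta^{d/H}$. Then approximate in $L^1(\nu+dt)$ by smooth functions with values in $[\delta,1/\delta]$. The balance in \eqref{legendre} is that of the heuristic for steric repulsion of membranes in Helfrich (1978).

For the rest of this section $d=1$, $H<1$ and $b\in[0,1/H-1)$. We drop the index $b$ from $f_b,\mu_b,\rho_b$, and write $\la=cT^{1-H}$ and $\Theta(T)=\vartheta(b)\la^2+\kappa(b)\la^p$. Since $1-2H<(1-H)/(1+H)$,
\begin{equation}\label{small}
T^{1-2H}+(\ln T)^2=o(\la^p).
\end{equation}

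\begin{lem}\label{both}
Fix $v>0$, $v_1\ge0$ and $v_2\in\R$, and let $T\to\infty$.

(i) Uniformly in $t\ge T$,
$$\pk{Y_H\ge-v\text{ on }[0,t],\ Y_H(t)\ge bcT-v}\le e^{-\Theta(T)+o(\la^p)}.$$

(ii) With probability at least $e^{-\Theta(T)+o(\la^p)}$ we have
$$Y_H(t)\ge v_1\one_{\{t\ge1\}}-T^{-H}\ \text{ for all }t\in[0,T],\qquad |Y_H(T)-b(cT+v_2)-v_1|\le T^{-H}.$$
\end{lem}

{\bf Proof}: (i) Let $\mu'$ be the restriction of $\mu$ to $[\la^{-2},1]$, with total mass $|\mu'|$, and let $\zeta'=\int X_Hd\mu'$. By Lemma \ref{path},
$$\bigl(\EE(\zeta_f-\zeta')^2\bigr)^{1/2}\le\int_0^{\la^{-2}}s^H\mu(ds)\le\frac C\la,\qquad |\mu'|\le C(1+\la^{2H-1}).$$
The second bound gives $\la T^{-H}|\mu'|=O(1+T^{1-2H})$. Since $f=g_b$ on a set carrying $\mu$, we have $\int g_bd\mu'=\EE\zeta_f\zeta'$. The first bound then gives
\begin{equation}\label{trunc}
\int g_b\,d\mu'-\tfrac12\EE\zeta'^2=\vartheta(b)-\tfrac12\EE(\zeta_f-\zeta')^2=\vartheta(b)+O(\la^{-2}).
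\end{equation}
By self-similarity the probability in (i) equals $\pk{X_H\ge G_t\text{ on }[0,1]}$, where $G_t(s)=t^{-H}(cts+bcT\one_{\{s=1\}}-v)$. The function
$$t\mapsto ct^{1-H}\int s\,\mu'(ds)+bcTt^{-H}\mu(\{1\})$$
is nondecreasing on $[T,\infty)$, because $Hb\le1-H$ and $\int s\,\mu'(ds)\ge\mu(\{1\})$. Hence $\int G_td\mu'\ge\la\int g_bd\mu'-vT^{-H}|\mu'|$. For fixed $\delta>0$ and large $T$, the Cameron--Martin formula yields
\begin{align*}
\pk{X_H\ge G_t}&=e^{-\la\int G_td\mu'}\,\EE\Bigl[e^{\la\zeta'}e^{-\la\int(X_H-G_t)d\mu'};\ X_H\ge G_t\Bigr]\\
&\le\exp\Bigl(-\la\int G_td\mu'+\frac{\la^2}2\EE\zeta'^2-\Lambda_{X_H}(\la\rho\one_{[\delta,1]})\Bigr).
\end{align*}
Now use \eqref{small}, \eqref{trunc} and Proposition \ref{key}(i), and let $\delta\downarrow0$.

(ii) We use Proposition \ref{key}(ii) away from $0$ and $1$, and small balls near these points. Put $\ve=\la^{p-1}$, so that $\la\ve=\ve^{-1/H}=\la^p$. Fix $\alpha$ with $\max(0,H-1/2)<\alpha<H$, and a small $\delta=2^{-j_0}$. The constants $C$ below do not depend on $\delta$. Let
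$$j_1=\lceil2\log_2T\rceil,\qquad \omega_j=\min(2^{-jH},\ve2^{-j\alpha}),\qquad \bar s=\min(s,1-s).$$
Let $E_1$ be the symmetric event on which $|X_H(1)|\le\omega_{j_1}/2$ and
$$|X_H(s)|\le\omega_j/2,\quad |X_H(1-s)-X_H(1)|\le\omega_j/2\qquad\text{for all }0\le s\le2^{-j},\ j_0\le j\le j_1.$$
By Royen's inequality, self-similarity and \eqref{SB},
\begin{equation}\label{E1}
-\ln\pk{E_1}\le C\sum_{j=j_0}^{j_1}2^{-j}\omega_j^{-1/H}+C\ln T\le C\delta^{1-\alpha/H}\la^p+C\ln T.
\end{equation}
Choose smooth functions $\chi,\chi_0$ with values in $[0,1]$ such that $\chi=1$ on $[1/2,1]$, $\chi=0$ outside $[1/4,2]$, $\chi_0=0$ on $(-\infty,1/2]$ and $\chi_0=1$ on $[1,\infty)$. By \eqref{legendre} there is a smooth $m>0$ with
$$\int_{[\delta/2,1]}m\,d\mu+\K\int_0^1m^{-1/H}ds\le\kappa(b)+\delta.$$
Let $k_2$ be smooth and supported in $[\delta/2,1-\delta/2]$, with $0\le k_2\le m$ and $k_2=m$ on $[\delta,1-\delta]$. Define
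\begin{gather*}
k_0(s)=T^{-H}\bigl(v_1\chi_0(Ts)+v_2(f(s)-s)\bigr),\qquad k_1(s)=\sum_{j=j_0}^{j_1}\omega_j\bigl(\chi(2^js)+\chi(2^j(1-s))\bigr),\\
h=\la f+k_0+k_1+\ve k_2.
\end{gather*}
A smooth $k$ on $\R$ with $k(0)=0$ and compactly supported derivative satisfies $\|k\|^2\le C\int|\widehat{k'}(\xi)|^2|\xi|^{2H-1}d\xi$. By scaling, $\|k_0\|=O(1)$ and $\|k_1\|\le C\sum_j2^{jH}\omega_j=O(\ln T)$. Moreover $0\le k_1(s)\le C\ve\bar s^\alpha\one_{\{\bar s\le2\delta\}}$, and Lemma \ref{path} gives $\la\int|k_0|d\mu=O(T^{1-2H}(1+T^{H-1/2}))=o(\la^p)$. Therefore
\begin{equation}\label{hnorm}
\frac12\|h\|^2\le\vartheta(b)\la^2+\la^p\Bigl(\int_{[\delta/2,1]}m\,d\mu+C\int_{\{\bar s\le2\delta\}}\bar s^\alpha\mu(ds)+o(1)\Bigr).
\end{equation}

Suppose that $E_1$ occurs and $X_H\ge-\ve m$. Then $X_H+k_1+\ve k_2\ge-\omega_{j_1}\ge-T^{-2H}$ on $[0,1]$. This follows from $k_2=m$ where $\bar s\ge\delta$, from $|X_H|\le\omega_j\le k_1$ where $2^{-j-1}\le\bar s\le2^{-j}$, and from $|X_H|\le\omega_{j_1}$ where $\bar s\le2^{-j_1}$. Consequently
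$$T^H\bigl(X_H(s)+h(s)-\la s\bigr)\ge(cT+v_2)(f(s)-s)+v_1\chi_0(Ts)-T^{-H}.$$
Here $f(s)\ge s$, and at $s=1$ the left side is within $T^{-H}$ of $b(cT+v_2)+v_1$. Since $Y_H(Ts)$ is distributed as $T^H(X_H(s)-\la s)$, the Cameron--Martin formula bounds the probability in (ii) from below by
$$e^{-\|h\|^2/2-1}\,\pk{X_H\ge-\ve m,\ E_1,\ |\zeta_h|\le1}.$$
Apply Proposition \ref{key}(ii), Royen's inequality, the bound $\pk{|\zeta_h|\le1}\ge1/(C\la)$, \eqref{E1} and \eqref{hnorm}. Finally let $\delta\downarrow0$, noting that $\int\bar s^\alpha\mu(ds)<\infty$ by the choice of $\alpha$. \QED

\textsc{Proof of Theorem} \ref{main} (i), (ii). Take $b=0$ in (i), and note that $u=bcT$ in (ii). As in Mandjes et al.\ (2009) we reverse time: for fixed $t$, the process $Y_H(t)-Y_H(t-\cdot)$ has the law of $Y_H$ on $[0,t]$.

The claim on $\sigma(u)$ is Lemma \ref{both} with $v=u$ and $v_1=v_2=0$.

We next bound $\pk{T<\tau_1(u)<\infty}$ from above, uniformly over positive $u\ge bcT$. For a large constant $K$, the Borell--TIS inequality gives
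$$\pk{KT<\tau_1(u)<\infty}\le\pk{\sup_{t\ge1}X_H(t)/t>K^{1-H}\la}\le e^{-(\vartheta(b)+1)\la^2}.$$
Cover $[T,KT]$ by the intervals between the points $t_i=T+iT^{-2/H}$. Outside an event of probability at most $e^{-T^4/C}$, the oscillation of $Y_H$ on each of them is at most $1$. If then $t_i\le\tau_1(u)<t_{i+1}$, we have $Y_H\le u$ on $[0,t_i]$ and $Y_H(t_i)\ge u-1$. The process reversed at $t_i$ thus satisfies the conditions in Lemma \ref{both}(i) with $v=1$. The number of intervals is polynomial in $T$, so
$$\sup_{u\ge bcT,\ u>0}\pk{T<\tau_1(u)<\infty}\le e^{-\Theta(T)+o(\la^p)}.$$
This includes the upper bound for $\mathbb D_1$. It also gives the one for $\mathbb D_2$: by Borell--TIS, $\pk{M>u}\le\exp(-u^{2-2H}/C)$ for large $u$, so the range $u>T^2$ can be ignored.

For the lower bound apply Lemma \ref{both}(ii), with $T+1$ in place of $T$, to the process reversed at $T+1$. Take $(v_1,v_2)=(u+1,0)$ if $b=0$, and $(v_1,v_2)=(2,-c-1/b)$ if $b>0$. On the resulting event, for large $T$,
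$$|Y_H(T+1)-u-1|\le T^{-H},\qquad \sup_{[0,T]}Y_H\le u+1-v_1+2T^{-H}<u.$$
Hence $T<\tau_1(u)<\infty$. Also $\Theta(T+1)-\Theta(T)=o(\la^p)$ by \eqref{small}. For $b=0$ and $u=1$ the same event implies $T<\tau_1(u')<\infty$ for all $u'\in[1/2,1]$, which gives the lower bounds for $\mathbb D_1$ and $\mathbb D_2$. \QED

\section{Proof of Theorem \ref{field}}

The upper bound splits the field into independent blocks, in the spirit of the work on small ball constants by Li and Linde (1998) and Lifshits and Linde (2005). The supremum over shifts in $\Lambda_X$ replaces Anderson's inequality, which is not available for one-sided events.

For the lower bound the blocks have to be put together again and the unknown shifts removed. An optimally shifted block has Gaussian barycentre zero, so the following inequality applies to it. The shifts then become constants after averaging over the position of the blocks.

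\begin{theo}[Nakamura and Tsuji (2025), Theorem 1.5]\label{NT}
Let $N$ be a standard Gaussian vector in $\R^n$, and let $K_1,\dots,K_l\subset\R^n$ be convex sets with $\EE[N;N\in K_i]=0$ for every $i$. Then $\pk{N\in\bigcap_iK_i}\ge\prod_i\pk{N\in K_i}$.
\end{theo}

We work with a standard decomposition into scales. Let $\varphi\neq0$ be a smooth, radial, positive definite function supported in the unit ball. For $r\in(0,1]$ let $S_r$ be the stationary field on $\R^d$ with covariance $\int_0^rs^{2H-1}\varphi(t/s)ds$. Its spectral density is a multiple of $\int_0^rs^{2H+d-1}\hat\varphi(s\xi)ds$. It is bounded, and we normalise $\varphi$ so that it is asymptotic to $c_{H,d}|\xi|^{-d-2H}$. Thus $S=S_1$ can be used in A1, and it satisfies \eqref{SB} with $s=H$. Further:
\begin{itemize}
\item the restrictions of $S_r$ to sets at mutual distances at least $r$ are independent;
\item $S_{r\ell}(\ell\,\cdot)$ is distributed as $\ell^HS_r$;
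\item $S$ is distributed as $S_r$ plus an independent field with $C^\infty$ covariance.
\end{itemize}

The quantity $\Lambda_X(\rho)$ is nondecreasing in $\rho$. It is also nondecreasing in $R_X$, since an independent summand can be absorbed in $h$. We have $\Lambda_{\theta X}(\rho)=\Lambda_X(\theta\rho)$ for $\theta>0$, and hence
\begin{equation}\label{scale}
\Lambda_{S_{r\ell}}(\la\one_{t+\ell G})=\Lambda_{S_r}(\la\ell^{d+H}\one_G),\qquad t\in\R^d,\ G\subset D.
\end{equation}
If $\|z\|_\infty\le\ve$, then $F_\rho(x+z+\ve)\ge e^{-2\ve\int\rho}F_\rho(x)$. So, for $Z$ independent of $X$,
\begin{equation}\label{noise}
\Lambda_{X+Z}(\la\rho)\le\Lambda_X(\la\rho)+2\la\ve\int\rho\,dt-\ln\pk{\|Z\|_\infty\le\ve}.
\end{equation}
Taking $\ve=\delta\la^{p-1}$ with $\delta$ small, we obtain
\begin{equation}\label{negl}
\Lambda_{X+Z}(\la\rho)=\Lambda_X(\la\rho)+o(\la^p)\qquad\text{if $Z$ is negligible.}
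\end{equation}

In this section we define
$$\A=\limsup_{\la\to\infty}\la^{-p}\Lambda_S(\la\one_D).$$
We prove Proposition \ref{key} with this constant, and then identify it with the limit in Theorem \ref{field}(i). It is finite, by \eqref{SB} and \eqref{noise} with $X=0$, $Z=S$ and $\ve=\la^{p-1}$. To see that it is positive, note that $F_{\one_D}(x)\le\exp(-|\int_Dx|)$ and that $\int_DS$ is nondegenerate, so $\Lambda_S(\one_D)>0$. With $\ell=\la^{-1/(d+H)}$, independence and \eqref{scale} give
$$\Lambda_S(\la\one_D)\ge\Lambda_{S_\ell}(\la\one_D)\ge\lfloor1/(2\ell)\rfloor^d\Lambda_S(\one_D).$$
Since $\ell^{-d}=\la^p$, we get $\A>0$.

\medskip
\textsc{Proof of Proposition} \ref{key}(i). From $S\preceq X$ and \eqref{negl} we have $\Lambda_S(\la\rho)\le\Lambda_X((1+\eta)\la\rho)+o(\la^p)$ for every $\eta>0$. We may thus assume $X=S$. By monotonicity and inner regularity we may also assume $\rho=\sum_{i=1}^n\rho_i\one_{G_i}$, with constants $\rho_i>0$ and disjoint compact sets $G_i$.

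Fix $r\in(0,1)$ and $L>0$, and put
$$\ell_i=\Bigl(\frac L{\la\rho_i}\Bigr)^{\frac1{d+H}},\qquad \ell=\min_i\ell_i,\qquad r_i=\frac{r\ell}{\ell_i}.$$
The $r_i$ depend neither on $\la$ nor on $L$. There is a $\delta>0$ such that
\begin{equation}\label{holes}
\Lambda_{S_{r_i}}(L\one_G)\ge\Lambda_{S_{r_i}}(L\one_D)-1\qquad\text{for all $i$ and all Borel $G\subset D$ with }|D\setminus G|\le\delta.
\end{equation}
Indeed, redefining a shift $h$ to equal a constant $K$ on $D\setminus G$ shows that
$$e^{-\Lambda_{S_{r_i}}(L\one_G)}\le e^{2KL\delta}e^{-\Lambda_{S_{r_i}}(L\one_D)}+\pk{\|S_{r_i}\|_\infty>K},$$
and we take first $K$ large and then $\delta$ small.

For each $i$, tile $\R^d$ by cubic cells of side $(1+r)\ell_i$, and place in each cell a concentric cube of side $\ell_i$. Call the cube good if at most a proportion $\delta$ of it lies outside $G_i$. As $G_i$ is compact, the total volume of the cells meeting $G_i$ tends to $|G_i|$ as $\la\to\infty$. Their volume outside $G_i$ therefore tends to zero. By Markov's inequality the number of good cubes is
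$$(|G_i|+o(1))(1+r)^{-d}(\la\rho_i/L)^p.$$
For large $\la$ all the good cubes, for all $i$, are at mutual distances at least $r\ell$. The restrictions of $S_{r\ell}$ to them are thus independent, and $\Lambda_{S_{r\ell}}$ is additive over them. From $\Lambda_S\ge\Lambda_{S_{r\ell}}$, \eqref{scale} and \eqref{holes} we obtain
$$\liminf_{\la\to\infty}\la^{-p}\Lambda_S(\la\rho)\ge(1+r)^{-d}\sum_{i=1}^n|G_i|\rho_i^p\,\frac{\Lambda_{S_{r_i}}(L\one_D)-1}{L^p}.$$
By \eqref{negl}, $\Lambda_{S_{r_i}}(L\one_D)=\Lambda_S(L\one_D)+o(L^p)$. Let $L\to\infty$ along a sequence realising the upper limit that defines $\A$, and then let $r\downarrow0$. \QED

The case $\rho=\one_D$ shows that this upper limit is a limit. By \eqref{scale} and \eqref{negl}, for every cube $I=[0,\ell)^d\subset D$,
\begin{equation}\label{cube}
\Lambda_S(\la\one_I)=(\A|I|+o(1))\la^p.
\end{equation}

\textsc{Proof of Proposition} \ref{key}(ii). Fix $I=[0,\ell)^d$ with $\ell$ a negative power of $2$.

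{\it Step 1: one block.} Let
$$q(\ve)=\sup_h\pk{S+h\ge0\text{ on }I,\ \int_I(S+h)dt<\ve|I|}.$$
We claim that
\begin{equation}\label{q}
q(\ve)\ge\exp\bigl(-(\K+o(1))|I|\ve^{-d/H}\bigr),\qquad\ve\downarrow0.
\end{equation}
Choose $h=h_\la$ with $\EE F_{\la\one_I}(S+h)\ge\frac12e^{-\Lambda_S(\la\one_I)}$. Let $\mathbb P^*$ have density proportional to $F_{\la\one_I}(S+h)$, and put $Q=\int_I(S+h)dt$. By \eqref{cube}, for every $\theta>-1$,
$$\EE^*e^{-\theta\la Q}\le\exp\bigl(-\A|I|((1+\theta)^p-1+o(1))\la^p\bigr).$$
Markov's inequality, with small $\theta$ of both signs, shows that $\la^{1-p}Q\to p\A|I|$ in $\mathbb P^*$-probability. Undoing the change of measure, we get for every $\eta\in(0,1)$
$$q\bigl((1+\eta)p\A\la^{p-1}\bigr)\ge\exp\bigl(-\A|I|(1-p(1-\eta)+o(1))\la^p\bigr).$$
As $p/(1-p)=d/H$, letting $\eta\downarrow0$ proves \eqref{q}.

{\it Step 2: centring.} For $2^{-n}\le\ell$ put $\mathbb G_n=2^{-n}\mathbb Z^d$ and $I_n=I\cap\mathbb G_n$. Let $\Sigma_n(\ve)$ be the simplex of nonnegative vectors indexed by $I_n$ with average at most $\ve$, and set
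$$q_n(\ve)=\max_h\pk{S|_{I_n}+h\in\Sigma_n(\ve)}.$$
The vector $S|_{I_n}$ is nondegenerate and the simplex is compact, so the maximum is attained. At a maximiser $h$ the gradient vanishes, which means
$$\EE\bigl[S|_{I_n};\ S|_{I_n}+h\in\Sigma_n(\ve)\bigr]=0.$$
This has two consequences. First, by Gaussian regression, every centered variable jointly Gaussian with $S$ has mean zero on this event, so Theorem \ref{NT} applies to it. Second, $h$ is the conditional mean of $S|_{I_n}+h$. Hence $h\in\Sigma_n(\ve)$, and the average of $h$ is at most $\ve$.

We also have
\begin{equation}\label{qn}
\liminf_{n\to\infty}q_n(\ve)\ge q(\ve).
\end{equation}
To see this, take a bounded Borel $h$, and choose $o_n\in[0,2^{-n})^d$ such that the average of $h$ over $o_n+I_n$ is at most $|I|^{-1}\int_Ih$. On the event in the definition of $q(\ve)$, the vector $(S+h)(o_n+\cdot)|_{I_n}$ lies in $\Sigma_n(\ve)$ for all large $n$, by continuity of $S$. Stationarity and Fatou's lemma give \eqref{qn}.

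{\it Step 3: gluing and averaging.} Split $D$ into closed dyadic cubes $D_j$, $j\ge1$, of side $\ell_0\ge\ell$, and let $m_j=\min_{D_j}m$. Let $h_j$ be a maximiser for $q_n(\ve m_j)$, extended $\ell$-periodically to $\mathbb G_n$. For $v\in I_n$, each $D_j$ is covered by $n_0=(1+\ell_0/\ell)^d$ of the blocks $v+\ell k+I$, $k\in\mathbb Z^d$. Suppose first that $E$ involves finitely many $\zeta_i$. By stationarity, Step 2 and Theorem \ref{NT},
\begin{equation}\label{glue}
\pk{S\ge-h_j(\cdot-v)\text{ on }D_j\cap\mathbb G_n\text{ for all }j,\ E}\ge\pk{E}\prod_jq_n(\ve m_j)^{n_0}.
\end{equation}
By Pr\'ekopa (1973), the left side is a log-concave function of the array of thresholds $h_j(t-v)$. The right side does not depend on $v$. So \eqref{glue} remains true when the array is replaced by its average over $v\in I_n$. On $D_j$ this average is a constant, and by Step 2 it is at most $\ve m_j$. Letting $n\to\infty$ and using \eqref{qn}, we find
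$$\pk{S\ge-\ve m\text{ on }D,\ E}\ge\pk{E}\prod_jq(\ve m_j)^{n_0}.$$
This extends to all symmetric events by monotone convergence. By \eqref{q}, the product is at least
$$\exp\Bigl(-(\K+o(1))\ve^{-d/H}(\ell_0+\ell)^d\sum_jm_j^{-d/H}\Bigr).$$
Letting $\ell\downarrow0$ and then $\ell_0\downarrow0$ proves the claim for $X=S$.

{\it Step 4: general $X$.} Fix a small $\eta>0$. As $X\preceq S$, we can realise jointly Gaussian fields on an enlarged probability space with
$$X+U=(1+\eta)S+Z,$$
where $Z$ is negligible and $U$ is independent of $X$ and of the variables defining $E$. Put $m'=(m-2\eta)/(1+\eta)$ and $E'=E\cap\{\|Z\|_\infty\le\eta\ve\}\cap\{\|U\|_\infty\le\eta\ve\}$. On $E'$, the inequality $S\ge-\ve m'$ implies $X\ge-\ve m$. Therefore
$$\pk{X\ge-\ve m,\ E}\,\pk{\|U\|_\infty\le\eta\ve}\ge\pk{S\ge-\ve m',\ E'}.$$
Apply Step 3 to the right side, and bound $\pk{E'}$ from below by the product of the three probabilities. The positive factor $\pk{\|U\|_\infty\le\eta\ve}$ cancels, and the factor coming from $Z$ is $\exp(-o(\ve^{-d/H}))$. Let $\eta\downarrow0$. \QED

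\textsc{Proof of Theorem} \ref{field}. Put $\ve=\la^{p-1}$, so that $\la\ve=\ve^{-d/H}=\la^p$.

(i) If $-\min_DX\in((j-1)/\la,j/\la]$ for an integer $j$, the exponential in (i) is at most $eF_{\la\one_D}(X+j/\la)$. Its expectation is thus at most
$$C\la^2e^{-\Lambda_X(\la\one_D)}+\pk{\|X\|_\infty>\la}\le e^{-(\A+o(1))\la^p}.$$
Conversely, on the event $\{X\ge-\ve p\A,\ |\la\int_DX|\le1\}$ the exponential is at least $e^{-1-p\A\la^p}$. By Proposition \ref{key}(ii), this event has probability at least $e^{-((1-p)\A+o(1))\la^p}$. Hence $\A_{H,d}$ exists and equals $\A$.

(ii) We show that for every finite measure $\nu$ on $\mathcal C$
\begin{equation}\label{Z}
\mathcal Z(\nu):=\EE\Bigl[e^{-\la\int Xd\nu};\ X\ge\la(g-f)\Bigr]=\exp\Bigl(-\A\la^p\int_D\rho_\nu^pdt+o(\la^p)\Bigr).
\end{equation}
This suffices, since the Cameron--Martin formula and \eqref{KKT} give $\pk{X\ge\la g}=e^{-\la^2\|f\|^2/2}\mathcal Z(\mu)$.

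Take $\rho_\nu=0$ outside $\mathcal C$. On the event in \eqref{Z} we have $X\ge0$ on $\mathcal C$. So $\mathcal Z(\nu)\le\EE F_{\la\rho_\nu}(X)$, and the upper bound follows from Proposition \ref{key}(i).

For the lower bound fix a smooth $m>0$ and $\eta>0$. As $\mathcal C\cap D_0=\emptyset$, A2 provides $k\in\HH$ with $m<k<m+\eta$ on $\mathcal C$. On the compact set $\{k\le m\}$ the lower semicontinuous function $f-g$ is bounded away from zero. Thus $\ve(k-m)\ge\la(g-f)$ on $D$ for large $\la$. Shifting $X$ by $\ve k$ gives
$$\mathcal Z(\nu)\ge\exp\Bigl(-\la^p\int k\,d\nu-\frac{\ve^2}2\|k\|^2-1\Bigr)\,\pk{X\ge-\ve m,\ \Bigl|\la\int Xd\nu+\ve\zeta_k\Bigr|\le1}.$$
The second condition defines a symmetric event of probability at least $1/(C\la)$. Proposition \ref{key}(ii) and \eqref{legendre} complete the proof of \eqref{Z}.

(iii) If $|\theta|\,\|\phi\|_\infty<1$, then by the same change of measure and \eqref{Z},
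$$\EE\Bigl[e^{-\theta\la\int\phi(X-\la g)d\mu}\Bigm|X\ge\la g\Bigr]=\frac{\mathcal Z((1+\theta\phi)\mu)}{\mathcal Z(\mu)}=\exp\Bigl(-\A\la^p\int_D\bigl((1+\theta\phi)^p-1\bigr)\rho^pdt+o(\la^p)\Bigr).$$
The claim follows from Markov's inequality with small $\theta$ of both signs. \QED

\section{Appendix: The Most Probable Path}

For $b=0$ the minimiser and its contact set were found by Mandjes et al.\ (2006). We need the measure $\mu_b$ itself, and also the case $b>0$, so we give a direct construction. It consists in freezing the Volterra kernel of fBm on an initial interval.

\begin{lem}\label{path}
Let $H\in(0,1)$ and $b\in[0,1/H-1)$. Then $f_b(1)=1+b$, and $\zeta_{f_b}=\int X_Hd\mu_b$ for a measure $\mu_b$ on $(0,1]$ that is carried by $\{f_b=g_b\}$ and is finite away from $0$. Near $0$ it vanishes if $H\le1/2$, and it is at most $Cs^{-H-1/2}ds$ if $H>1/2$. Moreover, part (iii) of Theorem \ref{main} holds.
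\end{lem}

{\bf Proof}: Suppose that $f=\int R(\cdot,s)\mu(ds)\ge g_b$, with $\mu\ge0$ carried by $\{f=g_b\}$. Then $\langle f,k\rangle\ge\|f\|^2$ for all $k\in\HH$ with $k\ge g_b$, so $f=f_b$. It thus suffices to construct such a pair. For $H=1/2$ take $\mu_b=(1+b)\delta_1$. In Steps 1--4 we assume the hypotheses of Theorem \ref{main}(iii).

{\it Step 1: the kernel.} For $s\in(0,1)$ let
$$z(s)=(1-s)^\beta-\beta\int_s^1r^{\beta-1}(r-s)^\beta dr,\qquad y(s)=s^{-2\beta}z(s).$$
The Molchan--Golosov representation (see Norros et al.\ (1999)) reads
$$X_H(t)=\sqrt{2H/J}\int_0^ts^\beta y(s/t)\,dB(s),$$
with $B$ a Brownian motion. In particular $\int_0^1yz\,ds=J/(2H)$. A beta integral gives $\int_0^1y\,ds=J$.

For $\beta>0$, integration by parts yields $z(s)=\beta\int_s^1r^\beta(r-s)^{\beta-1}dr$. Euler's integral then gives $z(a)=(1-a)^\beta w$, which extends to $\beta<0$ by analyticity. In both cases $z>0$. Further, $z(0+)=1/2$ if $\beta>0$, and $z(0+)=\infty$ if $\beta<0$. Differentiating
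\begin{equation}\label{hom}
t^{2\beta}z(s/t)=t^\beta(t-s)^\beta-\beta\int_s^tr^{\beta-1}(r-s)^\beta dr
\end{equation}
at $t=1$, we obtain
\begin{equation}\label{ode}
sz'(s)=\beta\bigl(2z(s)-(1-s)^{\beta-1}\bigr),\qquad y'(s)=-\beta s^{-2\beta-1}(1-s)^{\beta-1}.
\end{equation}
It follows that
\begin{equation}\label{ints}
\int_a^1y\,ds=a^{-2\beta}(1-a)^\beta\bigl((2-a)w-1\bigr),\qquad \int_a^1yz\,ds=a^{-2\beta}z(a)^2V.
\end{equation}
Indeed, the right sides equal
$$(2-a)y(a)-a^{-2\beta}(1-a)^\beta\quad\text{and}\quad\frac1{2H}\Bigl(2(1-a)^\beta y(a)-a^{2\beta+1}y(a)^2-\Bigl(\frac{1-a}a\Bigr)^{2\beta}\Bigr).$$
By \eqref{ode} their derivatives are $-y(a)$ and $-y(a)z(a)$. They vanish as $a\uparrow1$, because $w=1+O(1-a)$.

{\it Step 2: the root.} By \eqref{ints}, the left side of \eqref{root} is
$$\psi(a)=\int_a^1y(s)\Bigl(\frac{z(s)}{z(a)}-1\Bigr)ds,\qquad\text{and}\qquad \psi'(a)=-\frac{z'(a)}{z(a)^2}\int_a^1yz\,ds.$$
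We have $\psi(1-)=0$. Also $\psi(0+)=J(1/H-1)$ if $\beta>0$, and $\psi(0+)=-J$ if $\beta<0$. By \eqref{ode}, the function $s^{1-2\beta}z'(s)/\beta$ is negative near $1$, and its derivative is $(\beta-1)s^{-2\beta}(1-s)^{\beta-2}<0$. Hence $\psi/\beta$ first decreases strictly from a positive to a negative value, and then increases to $0$. So \eqref{root} has a unique root $a$, and there $z'(a)/\beta>0$. By \eqref{ode} this means
\begin{equation}\label{sign}
2z(a)>(1-a)^{\beta-1}.
\end{equation}

{\it Step 3: the measure.} Define
$$\varrho(t)=\frac{\sin\pi\beta}\pi\,t^{-1-\beta}(a-t)^{-\beta}\Bigl(2z(a)-\frac{(1-a)^\beta}{1-t}\Bigr),\quad 0<t<a,\qquad N(s)=s^{-2\beta}(z(s)-z(a)).$$
By \eqref{sign}, $\varrho$ has the sign of $\beta$. By \eqref{ode},
\begin{equation}\label{Nprime}
N'(s)=\beta s^{-2\beta-1}\bigl(2z(a)-(1-s)^{\beta-1}\bigr).
\end{equation}
We claim that
\begin{equation}\label{abel}
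\int_s^a\varrho(t)y(s/t)dt=-N(s),\qquad0<s<a.
\end{equation}
For any fixed $0<s<a<1$ both sides are analytic in $\beta\in(-1,1)$, so we may assume $\beta>0$. Then $y(s/t)=\beta t^{1+\beta}\int_s^tr^{-2\beta-1}(t-r)^{\beta-1}dr$ by \eqref{ode}. The beta integrals
$$\int_r^a\frac{(t-r)^{\beta-1}}{(a-t)^\beta}dt=\frac\pi{\sin\pi\beta},\qquad \int_r^a\frac{(t-r)^{\beta-1}}{(a-t)^\beta(1-t)}dt=\frac\pi{\sin\pi\beta}\,\frac{(1-r)^{\beta-1}}{(1-a)^\beta}$$
and Fubini's theorem turn the left side of \eqref{abel} into $\int_s^aN'(r)dr$, which proves the claim. Consequently
$$\zeta:=\frac1{2Hz(a)}\Bigl(X_H(1)+\int_0^a\varrho(t)X_H(t)dt\Bigr)=\frac1{\sqrt{2HJ}}\int_0^1s^{-\beta}\,\frac{z(s\vee a)}{z(a)}\,dB(s).$$
Let $f(t)=\EE\zeta X_H(t)$. Then $f(t)=t$ on $[0,a]$, while for $t\in[a,1]$
$$f(t)=t+\frac{\Delta(t)}{Jz(a)},\qquad\Delta(t)=\int_a^tt^{2\beta}z(s/t)N(s)ds.$$
In particular $f(1)=1+\psi(a)/J=1+b$. By \eqref{ints}, $\frac12\EE\zeta^2$ equals the expression for $\vartheta(b)$ in Theorem \ref{main}(iii).

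{\it Step 4: the path stays on one side.} We show that $\Delta/\beta\ge0$ on $[a,1]$. Put $U(t)=\int_a^t(t-s)^\beta N(s)ds$. By \eqref{hom}, $\Delta(t)=t^\beta U(t)-\beta\int_a^tr^{\beta-1}U(r)dr$, so $\Delta'=t^\beta U'$. Since $N(a)=0$, \eqref{Nprime} gives
$$\frac{\Delta'(t)}\beta=t^\beta\int_a^t(t-s)^\beta s^{-2\beta-1}\bigl(2z(a)-(1-s)^{\beta-1}\bigr)ds.$$
Let $\pi_t$ be the probability law on $(a,t)$ with density proportional to $(t-s)^\beta s^{-2\beta-1}$. The substitution $s=te^{-x}$ shows that, for $a<r<t$,
$$\pi_t((r,t))=\frac{L(\ln(t/r))}{L(\ln(t/a))},\qquad L(x)=\int_0^x(e^{2v}-e^v)^\beta dv.$$
The function $L$ is log-concave, since its integrand is log-concave if $\beta>0$ and decreasing if $\beta<0$. So $\pi_t$ increases stochastically in $t$. As $(1-s)^{\beta-1}$ is increasing, $\Delta'/\beta$ can change sign only from positive to negative. Together with $\Delta(a)=0$ and $\Delta(1)/\beta\ge0$, this gives $\Delta/\beta\ge0$.

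If $H>1/2$, we conclude that $f=f_b$ and $\mu_b=(\delta_1+\varrho(t)dt)/(2Hz(a))$.

If $H<1/2$ and $b=0$, then $f(t)\le t$, and we reverse time. In terms of the fBm $\tilde X(t)=X_H(1)-X_H(1-t)$,
$$2Hz(a)\,\zeta=\Bigl(1-\int_0^a|\varrho|\,dt\Bigr)\tilde X(1)+\int_0^a|\varrho(t)|\tilde X(1-t)dt.$$
Moreover $\EE\zeta\tilde X(t)=1-f(1-t)\ge t$, with equality on $[1-a,1]$. The coefficient of $\tilde X(1)$ is nonnegative. Indeed, for $t\le a$ the inequality $f(t)\ge0$ reads $\int_0^a|\varrho(r)|R(r,t)dr\le R(1,t)$. Divide by $t^{2H}/2$, let $t\downarrow0$ and use Fatou's lemma to get $\int_0^a|\varrho|\,dt\le1$. Thus $f_0(t)=1-f(1-t)$, and $\rho_0(1-t)=|\varrho(t)|/(2Hz(a))$ for $0<t<a$.

In both cases the formula for $\kappa(b)$ follows from $z(a)=(1-a)^\beta w$. The integral is finite because $1+\beta<1+H$.

{\it Step 5: the case $H<1/2$, $b>0$.} Choose $\eta\in(0,1)$ with $t^{2H}/2\ge t$ on $[0,\eta]$. Apply \eqref{KKT} to the barrier that equals $g_b$ on $[\eta,1]$ and $-\infty$ on $[0,\eta)$. This gives $f=\int R(\cdot,s)\mu(ds)$ with a finite measure $\mu$ on $[\eta,1]$. Its mass is at least $f(1)\ge1$, because $R\le1$. For $t\le\eta\le s$ we have $R(t,s)\ge t^{2H}/2\ge t$. Hence $f\ge g_b$ on all of $[0,1]$, and $f=f_b$.

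Finally, $\|f_0\|<\|f_b\|$, since $f_b\ge g_0$ and $f_b(1)\neq f_0(1)$. If $f_b(1)>1+b$, then for small $\theta>0$ the function $(1-\theta)f_b+\theta f_0$ would lie above $g_b$ and have smaller norm than $f_b$. Therefore $f_b(1)=1+b$. \QED

\end{document}
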